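# FINITE STAR PRODUCTS AND DEFORMED OSCILLATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify star products on the oscillator algebra that are finite sums of operator products. When the coefficients come from a field of meromorphic functions of the number operators, all associative products and Lie brackets of this kind come from a sandwich $xRy$ if and only if the field contains no Klein operator. With arbitrary coefficients, every such product that preserves multiplication by the number operators is governed by a finite partition of the Fock basis into sectors. Every deformed oscillator with $d$ modes is obtained from the undeformed generators by a single associative, unital and Hermitian product with $d+1$ sectors. This number is optimal in general, while three sectors suffice for commuting modes. The resulting dynamics is canonical.

&nbsp;

An oscillator can be deformed either by changing its generators or by changing the way they are multiplied. The first road leads to the $q$-oscillator [2] and to the deforming maps [3]. Ellinas [1] took the second. He kept the ordinary $a^\pm$ and imposed

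$$a^-R(N)a^+-a^+L(N)a^-=\mathbf 1, \tag{1}$$

with $R$ and $L$ chosen to reproduce the oscillator with a given structure function $S(N)$. This scheme treats one mode and uses two products, neither of which has $\mathbf 1$ as its unit. The relations involving $N$ keep the ordinary commutator, and the time evolution does not preserve the algebra. The symmetric case $R=L$ was left open.

The sandwich product $xRy$ was later developed by Man'ko, Marmo, Sudarshan and Zaccaria [4]. Cariñena, Grabowski and Marmo [5] obtained further products from Nijenhuis tensors and from transport by a linear map. Among them are unital products with $a^+\circ a^-=\lambda N$, built by triangular truncation. A different line of work computes products of phase-space symbols for given oscillators [6]. These papers construct particular products. For commutative algebras a classification is known, namely Kirillov's theorem on local Lie algebras [7], extended to brackets without skew-symmetry in [8].

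In this paper we classify the *finite* star products

$$x*y=\sum_{r=1}^{\ell}u_r\,x\,v_r\,y\,w_r , \tag{2}$$

whose general algebraic form goes back to Sweedler [9]. Theorem A is an operator analogue of Kirillov's theorem. It shows that without a Klein operator the ansatz of [1] cannot be replaced by a single bracket. Theorem B describes all number-preserving products (2), with no regularity assumption on the coefficients. Theorem C decides which of them realize a given oscillator with any number of modes, and it leads to optimal bounds.

Let us start with one mode, where one formula suffices. Let $S(0)=0$ and $S(n)>0$ for $n\ge1$, and define

$$R(0)=1,\qquad R(n)R(n-1)=S(n)/n,\qquad Q=\sqrt{R(N)} . \tag{3}$$

The Klein operator $(-1)^N$ splits any $x$ into even and odd parts $x_{0,1}=\frac12\big(x\pm(-1)^Nx(-1)^N\big)$. Put

$$x*y=x_0y_0+Q\,x_1Ry_1\,Q+Q^{-1}x_0\,Q\,y_1+x_1\,Q\,y_0\,Q^{-1}. \tag{4}$$

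This is $T^{-1}(Tx\,Ty)$ for $Tx=x_0+Qx_1Q$. It is therefore associative and Hermitian, meaning $(x*y)^\dagger=y^\dagger*x^\dagger$. It has the form (2), and functions of $N$, including $\mathbf 1$, multiply as before. From (3),

$$a^+*a^-=S(N),\qquad a^-*a^+=S(N+1),\qquad N*a^\pm-a^\pm*N=\pm a^\pm . \tag{5}$$

Thus all the relations of the deformed oscillator hold for one product. Positivity of $S$ is needed only for Hermiticity. If $S$ first vanishes at $p+1$, as for parafermions, one restricts to the states $n\le p$.

For comparison, the symmetric case of (1) reads $(n+1)R(n+1)-nR(n-1)=1$ for $n\geq0$. Subtracting the solution $R=1$ and iterating gives the general solution

$$R(2j+1)=1,\qquad R(2j)=1+c\,4^{-j}\binom{2j}{j}.$$

So the case left open in [1] contains only a one-parameter family, whereas (4) covers every $S$.

&nbsp;

We now show that the Klein operator in (4) cannot be avoided. Let $W$ be the polynomial algebra of $d$ ordinary oscillators $a_i^\pm$, with $N_i=a_i^+a_i^-$. Let $K$ be any field of meromorphic functions on $\mathbb C^d$ which contains $\mathbb C(N_1,\dots,N_d)$ and is stable under the shifts $\sigma^\nu f(N)=f(N-\nu)$, $\nu\in\mathbb Z^d$. The coefficients will lie in

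$$\mathcal A=\bigoplus_{\nu\in\mathbb Z^d}K\,t^\nu,\qquad t^\nu f=(\sigma^\nu f)\,t^\nu ,$$

which contains $W$ through $a_i^+=t_i$ and $a_i^-=t_i^{-1}N_i$. Its centre is the field $k$ of shift-invariant elements of $K$, and tensor products are taken over $k$.

A *Klein function* is an element of $K\setminus k$ with only finitely many distinct shifts, such as $e^{i\pi N}$. An element has finitely many shifts exactly when it is algebraic over $k$. Hence $K$ has no Klein function exactly when $k$ is algebraically closed in $K$. An example is $K=\mathbb C(N,q^N,p^N)$ with $q,p>0$. Each of its elements has a finite or infinite limit as $N\to+\infty$, so the periodic ones are constant.

A tensor $\mu=\sum u_r\otimes v_r\otimes w_r\in\mathcal A^{\otimes3}$ acts by $\mu(x,y)=\sum u_rxv_ryw_r$, and longer tensors act similarly. To include brackets we consider all operations

$$x\circ y=\mu(x,y)+\mu'(y,x),\qquad \mu,\mu'\in\mathcal A^{\otimes 3}. \tag{6}$$

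**Theorem A.** *Suppose that $K$ has no Klein function.*

*(a) The operation (6) is associative for arguments in $W$ if and only if $x\circ y=xRy$ or $x\circ y=yRx$ for some $R\in\mathcal A$.*

*(b) It satisfies the Jacobi identity $x\circ(y\circ z)=(x\circ y)\circ z+y\circ(x\circ z)$ for arguments in $W$ if and only if $x\circ y=xRy-yRx$ for some $R\in\mathcal A$.*

*If $K$ contains a Klein function, both statements are false.*

We need two lemmas. The first holds for every $K$ and is in the spirit of Martindale's theorem on generalized identities [10].

**Lemma 1.** *Let $\Phi_\pi\in\mathcal A^{\otimes(n+1)}$ for each permutation $\pi$ of $1,\dots,n$. If $\sum_\pi\Phi_\pi(x_{\pi1},\dots,x_{\pi n})=0$ for all $x_j\in W$, then every $\Phi_\pi$ is zero.*

To prove this take $x_j=p_j(N)t^{\omega_j}$, where the $p_j$ are nonzero polynomials and all components of the $\omega_j$ are large. A term $c_0t^{\nu_0}\otimes\dots\otimes c_nt^{\nu_n}$ of $\Phi_\pi$ contributes

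$$c_0\prod_{j=1}^n\sigma^{s_j+\omega_{\pi j}}(c_j)\ \prod_{j=1}^n\sigma^{s_j}(p_{\pi j})\ t^{\sum\nu_j+\sum\omega_j},$$

where $s_1=\nu_0$ and $s_{j+1}=s_j+\omega_{\pi j}+\nu_j$. The $s_j$ increase with $j$. The shifts undergone by $p_1,\dots,p_n$ therefore determine $\pi$ and $\nu_0,\dots,\nu_{n-1}$, and the power of $t$ then determines $\nu_n$.

Different shifts give different multiplicative characters of $(p_1,\dots,p_n)$, and these are linearly independent by Dedekind's theorem. So for each $\pi$ and $(\nu_0,\dots,\nu_n)$ the corresponding component $\sum c_0\otimes\dots\otimes c_n\in K^{\otimes(n+1)}$ satisfies

$$\sum c_0\,\sigma^{\tau_1}(c_1)\cdots\sigma^{\tau_n}(c_n)=0 \tag{7}$$

whenever $\tau_1,\tau_2-\tau_1,\dots,\tau_n-\tau_{n-1}$ are large.

Now let $f_1,\dots,f_r\in K$ be independent over $k$. We claim that the vectors $(\sigma^\tau f_1,\dots,\sigma^\tau f_r)$ with $\tau\ge\tau_0$ span $K^r$. Their span is mapped into itself by the positive shifts, and hence onto itself by dimension. Its reduced echelon basis is therefore shift invariant and has entries in $k$. If the span were proper, it would yield a $k$-linear relation among the $f_j$, which proves the claim. Applying the claim to the last tensor factor in (7), then to the previous one, and so on, shows that the component vanishes. ∎

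**Lemma 2.** *Let $k$ be algebraically closed in a field $K$. Let $B$ be a $k$-algebra such that $\kappa\otimes B$ has no zero divisors for every field $\kappa\supset k$. For $P\in K\otimes B$ let $U(P)$ be the smallest $k$-subspace of $K$ with $P\in U(P)\otimes B$. If $U(P)=U(P')\supset U(PP')$, then $U(P)\subset k$.*

Suppose that $U=U(P)$ contains some $f\notin k$. Since $f$ is transcendental over $k$, there is a valuation ring $O\supset k$ of $K$ with $f\notin O$. Let $\mathfrak m$ be its maximal ideal and $\kappa=O/\mathfrak m$. In a basis $f_j$ of $U$ choose an element $c$ of least valuation. Then $c^{-1}U\subset O$ and $c^{-1}\in\mathfrak m$.

We have $P=\sum f_j\otimes b_j$ with linearly independent $b_j$, so $c^{-1}P$ has a nonzero image in $\kappa\otimes B$. The same holds for $c^{-1}P'$, and therefore for $c^{-2}PP'$. But $c^{-2}PP'$ lies in $c^{-2}U\otimes B\subset\mathfrak m\otimes B$, a contradiction. ∎

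We can now prove Theorem A. Put $\mathcal B=\mathcal A\otimes\mathcal A\otimes\mathcal A^{op}\otimes\mathcal A^{op}$, and use subscripts to indicate the factors in which a tensor is placed. Then $\lambda(\mu(x,y),z)$ is represented by $\lambda_{134}\mu_{123}$, and $\lambda(x,\mu(y,z))$ by $\lambda_{124}\mu_{234}$.

In characteristic zero, the absence of Klein functions makes $K/k$ a regular extension. Hence $\kappa\otimes K^{\otimes n}$ is a domain for every field $\kappa\supset k$. It follows that $\mathcal B$ and the products of its factors, being skew Laurent rings over such domains, have no zero divisors after any extension of $k$.

Insert (6) into either of the two identities and separate the six orders of $x,y,z$ by Lemma 1. In both cases the order $xyz$ gives

$$\mu_{134}\,\mu_{123}=\mu_{124}\,\mu_{234}, \tag{8}$$

and the order $zyx$ gives the same equation for $\mu'$.

Let $\mu\ne0$. Order $\mathbb Z^d$ lexicographically, and let $\nu$ be the highest power of $t$ in the first factor of $\mu$. The highest power in the first factor of (8) is $2\nu$ on the left and $\nu$ on the right, so $\nu=0$. The lowest power vanishes for the same reason, and the first factor of $\mu$ lies in $K$. Lemma 2 with $P=\mu_{134}$ and $P'=\mu_{123}$ now shows that it lies in $k$. The last factor is treated in the same way, with $P=\mu_{124}$ and $P'=\mu_{234}$. Therefore

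$$\mu=1\otimes R\otimes1,\qquad \mu'=1\otimes R'\otimes 1 .$$

In case (a) the order $yxz$ gives $R'\otimes R=0$, so one of $R,R'$ vanishes. In case (b) the orders $yxz$ and $zxy$ give $(R+R')\otimes R=0$ and $R'\otimes(R+R')=0$, so $R'=-R$. The converse implications are immediate.

Finally suppose that $K$ contains a Klein function. Its shifts generate a Galois extension of $k$ with finite group $\mathbb Z^d/\Lambda\neq0$. Let $f_r$ and $f_r^*$ be bases of this extension that are dual for the trace form. Then $\sum f_r\,\sigma^\nu(f_r^*)$ equals $1$ for $\nu\in\Lambda$ and $0$ otherwise. Hence $\Pi x=\sum f_rxf_r^*$ is the projection onto the subalgebra $\bigoplus_{\nu\in\Lambda}Kt^\nu$, and $x\circ y=\Pi x\,\Pi y$ is finite and associative. It is not a sandwich, because $\mathbf 1\circ\mathbf 1=\mathbf 1$ while $a_i^+\circ\mathbf 1=0$ for some $i$. By Lemma 1 its commutator is a counterexample to (b). ∎

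Theorem A explains the form of (1). Suppose that $K$ has no Klein function, and that a bracket (6) satisfies the Jacobi identity, $\mathbf 1\circ x=0$ on $W$, and $N_1\circ a_1^+=a_1^+$. It then equals $xRy-yRx$. The second condition makes $R$ central, and the third gives $R=1$. So *without a Klein function, no nontrivial deformation of the oscillator relations can be expressed by a single finite Lie bracket.*

&nbsp;

Let us now drop all regularity and work on Fock space. Let $X\subset\mathbb N^d$ be the set of occupation numbers. We take either all of $\mathbb N^d$ or a subset closed under lowering, which allows for truncated oscillators. Let $\mathcal M$ be the algebra of $X\times X$ matrices with finitely many nonzero entries in each row and column. It contains the $a_i^\pm$ and all functions of $N$.

We call an associative product (2) with coefficients in $\mathcal M$ *number preserving* if $z*x=zx$ and $x*z=xz$ for $z=\mathbf 1,N_1,\dots,N_d$. For such a product associativity gives

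$$N_i(x*y)=(N_ix)*y,\qquad (xN_i)*y=x*(N_iy),\qquad (x*y)N_i=x*(yN_i).$$

Applying these relations to matrix units and using (2), we find

$$(x*y)_{nn''}=\sum_{n'}m(n,n',n'')\,x_{nn'}\,y_{n'n''},\qquad m(n,n',n'')=\sum_{r=1}^\ell(u_r)_{nn}(v_r)_{n'n'}(w_r)_{n''n''}. \tag{9}$$

Associativity and the unit are then equivalent to the following identities, in which $x,y,z,w$ denote points of $X$:

$$m(x,y,z)\,m(x,z,w)=m(x,y,w)\,m(y,z,w),\qquad m(x,x,y)=m(x,y,y)=1 . \tag{10}$$

**Theorem B.** *For every number-preserving product with $\ell$ terms there is a partition of $X$ into at most $8^\ell$ sectors $X_\alpha$ such that, for $n\in X_\alpha$, $n'\in X_\beta$ and $n''\in X_\gamma$,*

$$m(n,n',n'')=c_{\alpha\beta\gamma}\,\frac{F(n,n')\,F(n',n'')}{F(n,n'')},\qquad F(n,n')=g_{\alpha\beta}(n)\,h_{\alpha\beta}(n'). \tag{11}$$

*The functions $g_{\alpha\beta}$ and $h_{\alpha\beta}$ vanish nowhere, and $g_{\alpha\alpha}=h_{\alpha\alpha}=1$. The constants $c_{\alpha\beta\gamma}$, which may vanish, satisfy (10) on the set of sectors. Conversely, all such data on a finite partition define a finite number-preserving product.*

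The constants form a structure system in the sense of Fujita, a version of the weak cocycles of Haile, Larson and Sweedler [11]. The theorem reduces the classification to these finite objects, with a bound that does not depend on $X$ or $d$.

The converse is direct, since (11) satisfies (10) and is a product of three one-variable functions on each triple of sectors.

For the main assertion, send $n\in X$ to the point of $\mathbb C^{3\ell}$ with coordinates $(u_r)_{nn},(v_r)_{nn},(w_r)_{nn}$. By (9), $m$ becomes a trilinear form. Let $Y$ be the common zero set of all polynomials of degree at most two that vanish on the image of $X$. The identities (10) have degree at most two in each variable. Replacing one variable at a time, we see that they hold on $Y$.

The variety $Y$ has at most $2^{3\ell}$ irreducible components $Y_\alpha$, by Bézout's inequality [12]. Indeed, start from $\mathbb C^{3\ell}$ and repeatedly cut a component not contained in $Y$ by a defining polynomial that does not vanish on it. The sum of $2^{\dim}\deg$ over the pieces never increases. We assign each $n$ to one component containing its image, and this defines the sectors. It remains to determine $m$ on the components. In each use of Lemma 2 below, $k=\mathbb C$, $K$ is the function field of one component, and $B$ is the coordinate ring of a product of three.

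First let all four points in (10) lie in $Y_\alpha$. Lemma 2, applied to the variable $x$, shows that $m(x,y,z)$ does not depend on $x$. Setting $x=y$ gives $m=1$ on $Y_\alpha^3$.

Next let $x,y,z\in Y_\alpha$ and $w\in Y_\beta$. Then (10) becomes

$$m(x,z,w)=m(x,y,w)\,m(y,z,w).$$

Lemma 2, applied to $w$, shows that $m(x,y,w)$ is a function $\phi(x,y)$. It satisfies $\phi(x,y)\phi(y,z)=\phi(x,z)$ and $\phi(x,x)=1$, so it vanishes nowhere. Fixing $x_0\in Y_\alpha$ and putting $g_{\alpha\beta}=\phi(x_0,\cdot)$, we get

$$m(x,y,w)=g_{\alpha\beta}(y)/g_{\alpha\beta}(x).$$

The same argument for $x\in Y_\alpha$ and $y,z,w\in Y_\beta$ gives $m(x,y,z)=h_{\alpha\beta}(y)/h_{\alpha\beta}(z)$.

Define $F$ as in (11) on the disjoint union of the components, and put

$$\tilde m(x,y,z)=m(x,y,z)\,\frac{F(x,z)}{F(x,y)F(y,z)} .$$

This function satisfies (10). It equals $1$ whenever its first two or its last two arguments lie in the same component. Write (10) for the quadruples $(x,x',y,z)$, $(x,y,y',z)$ and $(x,y,z,z')$, where a primed point lies in the same component as its partner. The three equations say that $\tilde m$ is constant in each argument on each component. Its values are the $c_{\alpha\beta\gamma}$. ∎

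&nbsp;

We turn to the oscillators that these products realize. A deformed oscillator with $d$ modes is given by structure functions $S_i$ on $X$, with $S_i(n)=0$ for $n_i=0$ and $S_i(n)>0$ otherwise. Regard $X$ as a graph with edges $\{n-e_i,n\}$, and give such an edge the weight

$$\rho=S_i(n)/n_i .$$

The deformed generators $A_i^\pm$ are obtained by multiplying each matrix element of $a_i^\pm$ by the square root of the weight of its edge. Call a cycle *balanced* if its successive weights satisfy $\rho_1\rho_2^{-1}\rho_3\rho_4^{-1}\cdots=1$.

**Theorem C.** *For a finite partition of $X$ the following are equivalent.*

*(i) Some number-preserving product with these sectors has $a_i^+*a_i^-=S_i(N)$ for all $i$.*

*(ii) Every edge inside a sector has weight $1$, and every cycle whose vertices alternate between two sectors is balanced.*

*(iii) There is a Hermitian number-preserving product with these sectors and an algebra isomorphism $T:(\mathcal M,*)\to(\mathcal M,\cdot)$ which fixes all functions of $N$ and sends $a_i^\pm$ to $A_i^\pm$.*

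Assume (i). By (9) the weight of the edge $\{n,n'\}$, with $n'=n-e_i$, is $m(n,n',n)$. This equals $m(n',n,n')$, by (10) for the quadruple $(n,n',n,n')$. By (11) the weight is $1$ inside a sector. Between two given sectors it is a function of one endpoint times a function of the other, and these factors cancel around an alternating cycle. This gives (ii).

Assume (ii). For each pair of sectors there is a positive function $Q_{\alpha\beta}=Q_{\beta\alpha}$ on $X_\alpha\cup X_\beta$ such that $Q_{\alpha\beta}(n)Q_{\alpha\beta}(n')=\sqrt\rho$ on every edge joining the two. To construct it, solve these equations along a spanning forest of the joining edges. Balance gives the equations for the remaining edges. With $\Pi_\alpha$ the projection on a sector, put

$$Tx=\sum_\alpha\Pi_\alpha x\,\Pi_\alpha+\sum_{\alpha\ne\beta}Q_{\alpha\beta}\Pi_\alpha\,x\,\Pi_\beta Q_{\alpha\beta},\qquad x*y=T^{-1}(Tx\,Ty). \tag{12}$$

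This product has the form (11) with $c=1$ and a positive symmetric $F$, and $Ta_i^\pm=A_i^\pm$. So (iii) holds, and (iii) clearly implies (i). ∎

The least number of sectors is thus the answer to a colouring problem, which we now solve in the main cases. One sector occurs only for the undeformed oscillator.

*Every oscillator with $d$ modes can be realized with $d+1$ sectors.* Here we use the acyclic colouring of the grid due to Fertin, Godard and Raspaud [13]. Take the sectors to be the eigenspaces of the single generalized Klein operator

$$\exp\Big(\frac{2\pi i}{d+1}\,(N_1+2N_2+\dots+dN_d)\Big). \tag{13}$$

No edge lies inside a sector. Let $\beta-\alpha\equiv j \pmod{d+1}$ with $1\le j\le d$, and put $j'=d+1-j$. The steps from $X_\alpha$ to $X_\beta$ are $+e_j$ and $-e_{j'}$, and the steps back are $-e_j$ and $+e_{j'}$. A path alternating between these sectors without retracing a step therefore always raises, or always lowers, the total occupation number. There are no alternating cycles, so (ii) holds. For $d=1$ we recover (4).

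*The number $d+1$ is optimal.* Take $X=\mathbb N^d$ and

$$S_i(N)=N_i\,(\lambda_i+\eta_1N_1+\dots+\eta_dN_d),$$

where the $\lambda_i$ and $\eta_j$ are positive and algebraically independent over $\mathbb Q$. The weights of distinct edges are non-proportional linear forms in these parameters. By unique factorization no weight is $1$ and no cycle is balanced. Condition (ii) then forces all edges to join different sectors, and those joining any two sectors to form a forest.

We count edges as in [13]. Suppose that there are $s$ sectors, and that the box $\{0,\dots,D\}^d$ has $V_\alpha$ points in $X_\alpha$. Then

$$dD(D+1)^{d-1}\le\sum_{\alpha<\beta}(V_\alpha+V_\beta)=(s-1)(D+1)^d .$$

Letting $D\to\infty$ gives $s\ge d+1$. By Theorem B, no bound on the number of terms in (2) can serve for all $d$.

*Three sectors suffice for commuting modes, whatever their number.* If $[A_i^+,A_j^+]=0$ for all $i,j$, the product $G(n)$ of the weights along an increasing path from $0$ to $n$ does not depend on the path. The weight of $\{n-e_i,n\}$ is then $G(n)/G(n-e_i)$. Let $x_j$ be the part of $x$ that raises the total occupation number by $j$ modulo $3$. The map

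$$Tx=x_0+G^{1/2}x_1G^{-1/2}+G^{-1/2}x_2G^{1/2} \tag{14}$$

has the properties in (iii), with sectors given by the total occupation number modulo $3$.

Three sectors are needed already for $d\geq2$ independent $q$-oscillators with $q=e^\gamma$ and real $\gamma\ne0$. Their weights $\rho(n)=\sinh(\gamma n)/(n\sinh\gamma)$ increase strictly from $\rho(1)=1$. With two sectors, the square with corners $(1,2),(2,2),(2,3),(1,3)$ in the first two modes would have to alternate. Balance would then require $\rho(2)^2=\rho(3)^2$, which is false.

For the twisted oscillators of Pusz and Woronowicz [14], with $0<q<1$ and the $S_i$ listed below, no fixed number of sectors works for all $d$. Given $s$ sectors and $d$ large, Ramsey's theorem provides $i<j<l$ such that $e_i,e_j,e_l$ lie in one sector and their pairwise sums also lie in one sector. The hexagon

$$e_i,\quad e_i+e_j,\quad e_j,\quad e_j+e_l,\quad e_l,\quad e_l+e_i$$

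has successive weights $1,q^2,1,q^2,q^2,1$. This violates (ii), whether or not the two sectors coincide.

The following list collects these results.

| Oscillator | $S_i(N)$ | Least number of sectors |
|---|---|---|
| undeformed | $N_i$ | $1$ |
| any deformed single mode | $S(N)$ | $2$ |
| $d\ge2$ independent $q$-oscillators | $\dfrac{q^{N_i}-q^{-N_i}}{q-q^{-1}}$ | $3$ |
| Pusz–Woronowicz | $q^{2(N_{i+1}+\dots+N_d)}\dfrac{1-q^{2N_i}}{1-q^2}$ | at most $d+1$, unbounded in $d$ |
| generic quadratic | $N_i\big(\lambda_i+\sum_j\eta_jN_j\big)$ | $d+1$ |

We come finally to dynamics and coherent states. The Heisenberg equation is now

$$i\hbar\,\dot x=x*H-H*x . \tag{15}$$

Its right side is a derivation of $*$ which annihilates $H$. The energy and the commutation relations are therefore conserved, in contrast with the dynamics attached to (1). If $H$ is a function of the number operators, such as $\frac12(a^+*a^-+a^-*a^+)$, the solution is $x(t)=e^{iHt/\hbar}xe^{-iHt/\hbar}$. By (9) this is an automorphism of $*$.

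Operators act on states by $x*|\psi\rangle=(Tx)|\psi\rangle$. For one mode put $b^+=\frac{N}{S(N)}a^+$. Then (5) gives $a^-*b^+-b^+*a^-=\mathbf 1$, and the star exponential yields, wherever the series converges,

$$|\zeta)=e_*^{\zeta b^+}*|0\rangle=\sum_{n\ge0}\frac{\zeta^n}{\sqrt{S(1)\cdots S(n)}}\,|n\rangle,\qquad a^-*|\zeta)=\zeta\,|\zeta). \tag{16}$$

These are the known nonlinear coherent states [15], obtained here from the same product that governs the algebra and its dynamics.

Two questions remain open. Theorem A allows meromorphic functions of $N$ and polynomials in the ladder operators as coefficients, and we do not know whether it extends to arbitrary rational expressions in $a^\pm$. Nor have we treated the classical $r$-matrix formulation proposed at the end of [1].
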